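\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\bx}{\bm{\xi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Superdense Flows on the Platonic Solids]{Superdense Flows on the Platonic Solids\\ and Spiral Delone Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Follow a geodesic on the surface of a polyhedron at constant speed and record its position at integer times. Call the velocity optimal if any $N$ consecutive positions come within $O(N^{-1/2})$ of every point of the surface.

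Adiceam and Tsokanos showed that badly approximable velocities are optimal on the regular tetrahedron, and used them to build spiral Delone sets in $\R^3$. They asked what happens on the other Platonic solids, where the flow does not reduce to a toral one.

This paper proves that all five Platonic solids admit optimal velocities. More generally, the product of any Veech surface with a torus of any dimension carries linear flows which become dense at the fastest possible rate. On the cube, the octahedron and the icosahedron, two opposite Diophantine conditions are shown to be necessary: an optimal velocity is badly approximable, but its slope is very well approximable, and hence transcendental.
\end{abstract}

\maketitle

\section{Introduction}

A subset of a metric space is \emph{$r$--dense} if it meets every closed ball of radius $r$. A subset of $\R^3$ is a \emph{Delone set} if it is $r$--dense for some $r$ and the distances between its points are bounded away from zero. The \emph{spiral set} generated by a sequence $(\bu_k)_{k\ge1}$ in the unit sphere $\Sph^2$ is $\{\sqrt[3]{k}\cdot\bu_k\}_{k\ge1}$.

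Let $X$ be the surface of a Platonic solid. Unfolding its faces yields a translation surface $S$ and a finite branched covering $S\to X$. A vector $\bv\in\R^2$ defines a linear flow on $S$, whose time--one map is denoted by $T$. A point is \emph{regular} if its forward trajectory meets no vertex. The velocity $\bv$ is said to be \emph{optimal on $S$} if there is $C>0$ such that
\begin{equation}\label{optimal}
\left\{Tx,\,T^2x,\,\dots,\,T^Nx\right\}\quad\text{is}\quad \frac{C}{\sqrt N}\text{--dense}
\end{equation}
for all $N\ge1$ and all regular $x$. This definition applies to any translation surface. The velocity is \emph{optimal on $X$} if the same holds after projection to $X$, which is a weaker requirement. A comparison of areas shows that the rate in~\eqref{optimal} cannot be improved.\\

Planar spiral Delone sets were studied by Akiyama~\cite{Ak} and Marklof~\cite{Ma}, and Adiceam and Tsokanos~\cite{AT} constructed examples in all dimensions. One of their constructions samples a geodesic on the tetrahedron. It works because $S$ is then a torus, on which badly approximable velocities are optimal. In~\cite[\S6]{AT}, they ask for Diophantine conditions governing the density, the separation and the equidistribution of such sequences on the four other solids. They expect that bad approximability alone will not settle the matter.

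The unfoldings of the octahedron, the cube, the icosahedron and the dodecahedron have genus $4$, $9$, $25$ and $81$, and all are Veech surfaces; see Athreya, Aulicino and Hooper~\cite{AAH}. The closest results on such surfaces are due to Beck, Chen and Yang, and concern the square--tiled case. There, a continuous geodesic is \emph{superdense} (its initial segments of length $L$ are $O(1/L)$--dense) exactly when its slope is badly approximable~\cite{BC1}. The discrete problem amounts to the study of a flow on the three--dimensional manifold $S\times\T$. For this flow, equidistribution is known when the coordinates of the direction are rationally independent~\cite{BCY2,BCY3}. Quantitative density in manifolds tiled by cubes is studied in~\cite{BCY1}. To our knowledge, the best possible rate had not been attained on any of these non--integrable manifolds of dimension three or more.

The difficulty is one of time scales. The vertices typically begin to split a disc of radius $r$ after a time $r^{-1}$, whereas~\eqref{optimal} requires control up to time $r^{-2}$. The first result shows that this can be overcome.

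\begin{thm}\label{thmplato}
Let $X$ be the surface of a Platonic solid centred at the origin. There is a dense and uncountable set of velocities which are optimal on $X$ and for which every regular orbit has the following two properties: it is equidistributed in $X$, and its radial projection to $\Sph^2$ generates a spiral Delone set after the greedy extraction~\eqref{greedy}.
\end{thm}

The extraction is the one used in~\cite{AT} on the tetrahedron, where it removes the close pairs created by self--intersections of the geodesic. Theorem~\ref{thmplato} is derived from a statement valid in every dimension.

\begin{thm}\label{thmveech}
Let $S$ be a Veech surface, let $l\ge1$ and set $d=l+1$. There is a dense and uncountable set of pairs $(\bu,\bb)\in\Sph^1\times\R^l$ with the following property. For some $C>0$ and all $r\in(0,1)$, every segment of duration $Cr^{-d}$ of a regular trajectory with velocity $(\bu,\bb)$ is $r$--dense in $S\times\T^l$.

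Moreover, the velocities which are optimal on $S$ form a dense and uncountable subset of $\R^2$.
\end{thm}

Since $S\times\T^l$ has dimension $d+1$, the exponent $d$ is best possible. Regular polygons and polyominoes unfold to Veech surfaces~\cite{Ve2,GJ}. For any such polygon $P$, the theorem therefore gives billiard trajectories in the prism $P\times[0,1]^l$ which become dense at the best possible rate.

The velocities constructed below have slopes which are extremely close to periodic directions. On three of the solids, this cannot be avoided. Recall that a real number $\theta$ is \emph{very well approximable} if, for some $\epsilon>0$, the inequality $|\theta-a/q|<q^{-2-\epsilon}$ has infinitely many rational solutions.

\begin{thm}\label{thmnec}
Let $X$ be the surface of the cube, the octahedron or the icosahedron, or else a square--tiled translation surface of genus at least two. Let $\bv$ have coordinates $(\alpha_1,\alpha_2)$ in the basis formed by two adjacent edges of a face. If $\bv$ is optimal on $X$, then the vector $(\alpha_1,\alpha_2)$ is badly approximable and the number $\alpha_2/\alpha_1$ is very well approximable.
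\end{thm}

By Roth's Theorem~\cite[Chap.~V]{Sch}, the slope of an optimal velocity is thus transcendental. For instance, the badly approximable vector $(\sqrt[3]2,\sqrt[3]4)$ is optimal on the tetrahedron but not on the cube. This confirms the expectation of Adiceam and Tsokanos. In view of~\cite{BC1}, it also shows that on a square--tiled surface of higher genus, a direction in which the continuous flow is superdense never carries an optimal velocity. Finally, optimal orbits on these three solids are as well separated as possible in the unfolding: by bad approximability, the distance between $T^jx$ and $T^kx$ is $\gg|j-k|^{-1/2}$ for $j\ne k$.\\

Section~\ref{secdelone} deduces equidistribution and the Delone property from~\eqref{optimal}, which reduces Theorem~\ref{thmplato} to Theorem~\ref{thmveech}.

Section~\ref{seclift} contains the main geometric idea. Two crossing cylinders behave together like a torus, and a direction can be chosen so that two cylinders suffice at every scale: one holds the trajectory and the other holds the target.

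Section~\ref{secdisp} adjusts the remaining parameters so that the flow is well dispersed on all the resulting tori. This proves Theorem~\ref{thmveech}.

Section~\ref{seccube} establishes Theorem~\ref{thmnec}, and Section~\ref{secopen} lists the questions which remain open.\\

\paragraph{\textbf{Notation and background}} The symbols $\ll$, $\gg$ and $\asymp$ denote inequalities up to positive constant factors. The Euclidean and sup norms are $|\cdot|$ and $|\cdot|_\infty$, the distance to the nearest integer point is $\|\cdot\|$, and $\T^l=\R^l/\Z^l$. The determinant of two planar vectors is $\bw\wedge\bw'$. Once a unit vector $\bu$ is fixed, it is called horizontal, and we use the coordinates
$$t(\bw)=\bu\cdot\bw\qquad\text{and}\qquad y(\bw)=\bu\wedge\bw .$$

A \emph{translation surface} is a compact connected surface obtained by gluing planar polygons along their sides by translations. It comes with a nonempty finite set $\Sigma$ of \emph{marked points}, which contains the cone points and plays the role of the set of vertices. A \emph{saddle connection} is a straight segment joining two marked points with none in its interior. A \emph{cylinder} is a maximal open annulus swept out by parallel closed geodesics avoiding $\Sigma$; its \emph{period} is the displacement vector of these geodesics. A direction is \emph{periodic} if the complement of the saddle connections in this direction is a finite union of cylinders.

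A \emph{Veech surface} is one for which the derivatives of the orientation preserving affine automorphisms form a lattice in $SL_2(\R)$. Only the following facts will be needed.
\begin{itemize}
\item[(V1)] On a Veech surface, the periodic directions are dense. Each of them is fixed by an affine automorphism whose derivative is unipotent and not the identity~\cite{Ve1}.
\item[(V2)] On any translation surface, all but countably many directions contain no saddle connection. In such a direction, every half--infinite trajectory is dense~\cite{KZ}.
\end{itemize}

\section{From Optimal Dispersion to the Delone Property}\label{secdelone}

The first statement is close in spirit to the passage from superdensity to uniformity in~\cite{BC2}.

\begin{prop}[Optimal velocities equidistribute]\label{propequi}
If $\bv$ is optimal on a translation surface $S$, then every regular orbit of $T$ is equidistributed with respect to the normalised area $\mu$.
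\end{prop}

\begin{proof}
Write $A_Nf=N^{-1}\sum_{k=1}^Nf\circ T^k$. Suprema and infima are taken over regular points. Let $g\ge0$ be bounded, and continuous outside finitely many segments. Draw a square grid of mesh $3r$ in each polygon of $S$. By~\eqref{optimal}, any $\lceil C^2r^{-2}\rceil$ consecutive points of an orbit visit the interior of every complete cell. Comparing with a lower Riemann sum and letting $r\to0$ gives
\begin{equation}\label{minor}
\liminf_{N\to\infty}\;\inf A_Ng\;\ge\;c\int g\,d\mu,
\end{equation}
where $c>0$ does not depend on $g$.

Let $f$ be continuous and set $M_L=\sup A_Lf$. The sequence $(LM_L)_{L\ge1}$ is subadditive, so $M_L$ has a limit $M$. Apply~\eqref{minor} to $g=M_L-A_Lf$. As $T$ preserves $\mu$ and $A_Ng=M_L-A_Nf+O(L/N)$, this yields
$$M_L-M\;\ge\;c\left(M_L-\int f\,d\mu\right).$$
Letting $L\to\infty$ shows that $M\le\int f\,d\mu$. The same inequality for $-f$ completes the proof.
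\end{proof}

Let $\mathrm{dist}$ be the geodesic distance on $\Sph^2$. By~\cite[Propositions~2.1 and~2.2]{AT}, a sequence $(\bu_k)_{k\ge1}$ generates a spiral Delone set as soon as two conditions hold for all large $k$. Firstly, $\mathrm{dist}(\bu_{k+m},\bu_k)\gg k^{-1/3}$ whenever $1\le|m|<k^{2/3}$. Secondly, the points $\bu_{k+m}$ with $|m|\ll k^{2/3}$ form an $O(k^{-1/3})$--dense set.

Given a sequence $(x_p)_{p\ge1}$ in $\Sph^2$, set $j_1=1$ and, for $k\ge2$,
\begin{equation}\label{greedy}
j_k=\min\left\{p>j_{k-1}\,:\,\mathrm{dist}\left(x_p,x_{j_{k-m}}\right)>k^{-1/3}\text{ for all }1\le m<k^{2/3}\right\}.
\end{equation}
The next argument is taken from the proof of~\cite[Theorem~5.1]{AT}, and is recalled for completeness.

\begin{prop}[Extraction of a spiral Delone set]\label{propspiral}
Assume that, for every $N\ge1$, any $N$ consecutive terms of $(x_p)_{p\ge1}$ are $C/\sqrt N$--dense in $\Sph^2$. Then the sequence $\bu_k=x_{j_k}$ is well--defined and generates a spiral Delone set.
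\end{prop}

\begin{proof}
The closed caps excluded in~\eqref{greedy} have total area at most $\pi$, and every tail of the sequence is dense. Hence $j_k$ exists. The first condition holds by construction.

Let $z\in\Sph^2$ and $k\ge2$. There is an index $p$ with $0<p-j_{k-1}\le\lceil k^{2/3}\rceil$ such that $\mathrm{dist}(x_p,z)\le Ck^{-1/3}$. Define $k'$ by $j_{k'-1}<p\le j_{k'}$, so that $k\le k'\le k+k^{2/3}$. Either $x_p=\bu_{k'}$, or $x_p$ was rejected because it lies within $k^{-1/3}$ of some $\bu_{k'-m}$ with $m\ll k^{2/3}$. The second condition follows in both cases.
\end{proof}

The covering $S\to X$ and the radial projection $X\to\Sph^2$ are Lipschitz and onto, and the former preserves normalised area. Since the unfolding of a Platonic solid is a Veech surface~\cite{AAH}, Theorem~\ref{thmplato} follows from Theorem~\ref{thmveech} and these two propositions.

\section{Lifting a Toral Flow to a Veech Surface}\label{seclift}

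A cylinder $\cC$ with period $\bo$ is the image of an open strip $\widetilde\cC\subset\R^2$ under a map $\pi$ which is a translation in local charts and is invariant under $\Z\bo$. For two cylinders which cross, these parametrisations are compatible with a full lattice of translations.

\begin{prop}[Two crossing cylinders behave like a torus]\label{proptwo}
Let $\cC$ and $\cC'$ be intersecting cylinders with linearly independent periods $\bo$ and $\bo'$. The parametrisations $\pi:\widetilde\cC\to\cC$ and $\pi':\widetilde\cC'\to\cC'$ can be chosen so that, for all $\bm a\in\widetilde\cC$ and $\bm a'\in\widetilde\cC'$,
$$\bm a-\bm a'\in\Z\bo+\Z\bo'\qquad\text{implies}\qquad\pi(\bm a)=\pi'(\bm a').$$
\end{prop}

\begin{proof}
Translate the strips so that both contain the origin and $\pi(\bm0)=\pi'(\bm0)$. The set where $\pi$ and $\pi'$ agree is open and closed in the parallelogram $\widetilde\cC\cap\widetilde\cC'$, so it is the whole parallelogram. Now suppose that $\bm a+i\bo=\bm a'+i'\bo'$ with $i,i'\in\Z$. This point lies in both strips, and its two images are $\pi(\bm a)$ and $\pi'(\bm a')$.
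\end{proof}

To use this at every scale, we need a direction along which very long cylinders follow one another at a prescribed rate. It is obtained from the classical device of alternating powers of two affine twists.

\begin{prop}[Choice of the direction]\label{propdir}
Let $S$ be a Veech surface and let $d\ge2$. Every open arc of $\Sph^1$ contains uncountably many vectors $\bu$ for which there exist vectors $\bw_n$ of norms $q_n\ge2$, and a finite set $\mathcal A\subset(0,\infty)$, such that the following holds for all $n\ge1$.
\begin{itemize}
\item[(i)] One has $q_n^d\le q_{n+1}\ll q_n^d$, as well as
$$|\bw_n\wedge\bw_{n+1}|\asymp1,\qquad|t(\bw_n)|\asymp q_n\qquad\text{and}\qquad|y(\bw_n)|\asymp q_n^{-d}.$$
\item[(ii)] The direction of $\bw_n$ is periodic. Each of its cylinders has width $\asymp1/q_n$ and period $c\bw_n$ for some $c\in\mathcal A$.
\item[(iii)] Every cylinder in direction $\bw_n$ meets every cylinder in direction $\bw_{n+1}$.
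\end{itemize}
\end{prop}

\begin{proof}
Assume that the arc has length less than $\pi/3$. Choose in it a periodic direction $\bw_0$ and a direction $\bu_*$ without saddle connections. We claim that if a periodic direction is close enough to $\bu_*$, then each of its cylinders meets each cylinder in direction $\bw_0$.

Otherwise, some cylinder $\cC$ in direction $\bw_0$ is avoided by a sequence of closed geodesics whose directions tend to $\bu_*$. No closed geodesic stays in a small neighbourhood of $\Sigma$, so these geodesics accumulate at a point $x\notin\Sigma$. One of the two trajectories issued from $x$ in the directions $\pm\bu_*$ avoids $\Sigma$, and it enters the open set $\cC$ by~(V2). By continuity, so do some of the closed geodesics, which is a contradiction.

Fix such a direction $\bw_1$ in the arc, and normalise $|\bw_0|=|\bw_1|=2$. By~(V1), after taking positive or negative powers, there are affine automorphisms whose derivatives $P_0$ and $P_1$ satisfy
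$$P_i\bw_i=\bw_i\qquad\text{and}\qquad P_i\bw_{1-i}=\bw_{1-i}+\mu_i\bw_i,\qquad\text{where }\mu_i\ge1.$$
Read the indices of $P$ and $\mu$ modulo $2$. For $n\ge1$, choose successively any integer $a_n\in[q_n^{d-1},2q_n^{d-1}]$ and set
$$b_n=a_n\mu_n,\qquad\bw_{n+1}=\bw_{n-1}+b_n\bw_n .$$
By induction, the matrix $P_1^{a_1}\cdots P_n^{a_n}$ maps the pair $\{\bw_0,\bw_1\}$ to $\{\bw_n,\bw_{n+1}\}$, preserving the parity of the indices. It is the derivative of an area preserving affine automorphism. This gives (ii) and (iii), and shows that $D=|\bw_n\wedge\bw_{n+1}|$ is constant.

All the vectors lie in the acute cone spanned by $\bw_0$ and $\bw_1$, so $b_nq_n\le q_{n+1}\le2b_nq_n$. The cones spanned by $\bw_n$ and $\bw_{n+1}$ are nested and shrink to a ray; let $\bu$ be its unit vector. Since $\bu$ lies between $\bw_{n+2}$ and $\bw_{n+1}$,
$$\frac{b_{n+1}D}{q_{n+2}}\;\le\;|y(\bw_n)|\;\le\;\frac{D}{q_{n+1}}\cdotp$$
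This proves (i). For the same reason, $\bu$ is proportional to $\bw_{n-1}+(b_n+e)\bw_n$ for some $0\le e\le1/b_{n+1}\le1/2$. Distinct sequences $(a_n)_{n\ge1}$ therefore give distinct vectors $\bu$, and there are at least two choices at each step.
\end{proof}

\section{Dispersion on a Sequence of Tori}\label{secdisp}

Fix $l\ge1$, set $d=l+1$, and let $\bu$ be given by Proposition~\ref{propdir}. Implicit constants in this section may depend on $S$, $l$ and the sequence $(\bw_n)$.\\

\paragraph{\textbf{Background from the geometry of numbers}} Let $\Lambda$ be a lattice and $\mathcal P$ a symmetric convex body in $\R^k$. The following facts are standard~\cite[Chaps.~VIII and~XI]{Ca}.
\begin{itemize}
\item[(G1)] If $\Lambda$ has covolume $\asymp1$ and no nonzero vector of norm at most $\delta$, then it contains $k$ independent vectors of norm $\ll\delta^{1-k}$.
\item[(G2)] If $\Lambda$ has covolume $\asymp1$ and a bounded dilate of $\mathcal P$ contains $k$ independent vectors of $\Lambda$, then $\#(\Lambda\cap\mathcal P)\ll\mathrm{vol}(\mathcal P)$.
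\item[(G3)] If the dual lattice has no nonzero vector in $\delta\mathcal P^*$, where $\mathcal P^*$ is the polar body, then $\Lambda+K\mathcal P=\R^k$ for some $K\ll1/\delta$.
\end{itemize}

A \emph{period lattice of stage $n$} is a lattice $\Gamma_0=\Z c\bw_n+\Z c'\bw_{n+1}$ with $c,c'\in\mathcal A$. Its \emph{companion} is $\Gamma=\mathrm{covol}(\Gamma_0)^{-1}\Gamma_0$. The linear forms which are integral on $\Gamma_0$ are exactly the maps $\bm a\mapsto\bm a\wedge\bg$ with $\bg\in\Gamma$.

\begin{prop}[Choice of the speeds]\label{propspeed}
Every cube in $\R^l$ contains a vector $\bb$ with the following property, for some $\delta>0$ and all large $n$. If $\Gamma$ is a companion lattice of stage $n$ and $H\in[2q_n,q_n^d]$ is a power of two, then the system
\begin{equation}\label{dualsys}
|\bm m|_\infty\le\delta H,\qquad|t(\bg)|\le\delta H,\qquad|y(\bg)-\bm m\cdot\bb|\le\delta H^{-d}
\end{equation}
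has no nonzero solution $(\bg,\bm m)\in\Gamma\times\Z^l$.
\end{prop}

When $l=1$ and $S$ is square--tiled, this amounts to finding a badly approximable point on a line, as in the theorem of Badziahin, Pollington and Velani~\cite{BPV}. For the dodecahedron, the lattices involved are not all commensurable. The proof given below handles all cases with the inductive method of Peres and Schlag~\cite{PS}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thmveech}]
Take $\bb$, $n$ and $H$ as in Proposition~\ref{propspeed}, and let $\Gamma_0$ be a period lattice of stage $n$. Consider the convex body
$$\mathcal P=\left\{s(\bu,\bb)+\bm e\;:\;|s|\le H^d,\ |\bm e|\le1/H\right\}\subset\R^{l+2}.$$
A nonzero vector of $\delta\mathcal P^*$ in the lattice dual to $\Gamma_0\times\Z^l$ would solve~\eqref{dualsys}. By~(G3), there is $K$ independent of $n$ and $H$ such that
\begin{equation}\label{cover}
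\left(\Gamma_0\times\Z^l\right)+K\mathcal P=\R^{l+2}.
\end{equation}
Let $K_1$ be large in terms of $K$, and restrict $H$ to the range
\begin{equation}\label{range}
K_1q_n\;\le\;H\;\le\;q_n^d/K_1 .
\end{equation}
Consider a regular segment of trajectory of duration $5KH^d$ and a target $(z,\bm\phi)\in S\times\T^l$.

By Proposition~\ref{propdir}, the flow takes a time $\asymp1/|y(\bw_{n+1})|\asymp q_{n+1}^d$ to cross a cylinder in direction $\bw_{n+1}$. This exceeds $5KH^d$ by~\eqref{range}, so the segment meets the boundaries of these cylinders at most once. A part of it of duration $2KH^d$ therefore stays in one cylinder $\cC'$.

The point $z$ lies in the closure of a cylinder $\cC$ in direction $\bw_n$, whose width exceeds $4K/H$ by~\eqref{range}. The cylinders $\cC$ and $\cC'$ intersect, and their periods span a period lattice $\Gamma_0$. Parametrise them as in Proposition~\ref{proptwo}. Write the part of the trajectory in $\cC'$ as $\pi'(\bm x+s\bu)$ with $|s|\le KH^d$. Choose $\bm z$ such that $\pi(\bm z)$ is within $2K/H$ of $z$ and the closed disc of radius $K/H$ about $\bm z$ lies in $\widetilde\cC$.

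By~\eqref{cover}, there is a time $|s|\le KH^d$ at which $\bm x+s\bu$ is congruent modulo $\Gamma_0$ to a point $\bm a$ of this disc, while the toral coordinate is within $K/H$ of $\bm\phi$. Proposition~\ref{proptwo} gives $\pi'(\bm x+s\bu)=\pi(\bm a)$. The segment is thus $4K/H$--dense in $S\times\T^l$.

Since $q_{n+1}\asymp q_n^d$, the powers of two which satisfy~\eqref{range} for some large $n$ form an unbounded sequence with bounded consecutive ratios. This proves the first claim.

For the second, take $l=1$, $\beta>0$ and $\bv=\bu/\beta$. Start the flow at $(x,0)$, with $x$ regular. For any $z\in S$, it comes within $O(N^{-1/2})$ of $(z,0)$ at some time $s\in[1/\beta,N/\beta]$. The integer $k$ nearest to $s\beta$ lies in $[1,N]$, and $T^kx$ is within $O(N^{-1/2})$ of $z$. Hence $\bv$ is optimal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propspeed}]
The argument has four steps. The parameter $\delta$ is small, and no implicit constant depends on it.\\

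\paragraph{\emph{Step 1: extending the range of scales.}} Let $\Gamma$ be a companion lattice of stage $n$, and let $q$ be the least power of two with $q\ge q_n$. Then $\Gamma$ has covolume $\asymp1$ and contains a primitive vector $\bo$ with
\begin{equation}\label{omega}
|t(\bo)|\asymp q\qquad\text{and}\qquad|y(\bo)|\asymp q^{-d}.
\end{equation}
For a power of two $H\in[1,q^d]$, set $B=\max\{H,q\}$ and
$$\Lambda(H,\bb)=\left\{\left(\frac{\bm m}{H},\ \frac{t(\bg)}{B},\ H^lB\big(y(\bg)-\bm m\cdot\bb\big)\right):\ (\bg,\bm m)\in\Gamma\times\Z^l\right\}.$$
This lattice in $\R^{l+2}$ has covolume $\asymp1$. Say that $\bb$ is \emph{good for $(\Gamma,H)$} if $\Lambda(H,\bb)$ has no nonzero vector of sup norm at most $\delta$. For $H\ge q$, this is the required property. The smaller values of $H$ serve to start the induction.

The \emph{level} of $(\Gamma,H)$ is the integer $j$ such that $2^j=H^dB$. It increases strictly with $H$, and $q\le2^j\le q^{d(d+1)}$. As $q_{n+1}\ge q_n^2$, only $O(1)$ pairs have any given level.

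A nonzero vector with $\bm m=\bm0$ never has sup norm at most $\delta$. Indeed, \eqref{omega} would give
$$|\bg\wedge\bo|\;\ll\;\delta Bq^{-d}+\delta q/B\;\ll\;\delta,$$
so $\bg$ would be a nonzero multiple of $\bo$. Then $q\ll\delta B$, which forces $B=H>q$. The last coordinate now gives $q^{-d}\ll\delta H^{-d}\le\delta q^{-d}$, which is impossible. In particular, every $\bb$ is good for $(\Gamma,1)$.\\

\paragraph{\emph{Step 2: counting lattice points from an earlier scale.}} Fix a power of two $\Delta\asymp\delta^{-d}$. Let $Z\in[1,H]$ be a power of two, and set
$$H'=\max\{1,Z/\Delta\},\qquad B'=\max\{H',q\}.$$
Let $j'$ be the level of $(\Gamma,H')$, and assume that $\bb_0$ is good for this pair. We claim that the system
\begin{equation}\label{box}
|\bm m|_\infty\le2Z,\qquad|t(\bg)|\le B,\qquad|y(\bg)-\bm m\cdot\bb_0|\le(2l+1)Z2^{-j'}
\end{equation}
has $\ll Z^dB2^{-j'}$ solutions.

This bound is the volume of the corresponding box, up to a constant. In the coordinates of $\Lambda(H',\bb_0)$, the box has side $\asymp B/B'\ge1$ in the $t$--coordinate and sides $\asymp Z/H'\ge1$ in the others. By~(G2), it suffices to find $l+2$ independent lattice vectors in a bounded dilate of it.

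Suppose that $H'=1$. The vectors with $\bm m=\bm0$ form a planar lattice of covolume $\asymp1$, in which $\bo$ gives a primitive vector of norm $\asymp1$. This planar lattice thus has a bounded basis. Reducing modulo this basis gives a bounded vector for each standard basis vector $\bm m$ of $\Z^l$, as required.

Suppose that $H'>1$, so that $Z/H'=\Delta$. By~(G1), there are $l+2$ independent vectors of norm $\ll\Delta$. If $H'\ge q$, they suffice because $B/B'=H/H'\ge\Delta$. If $H'<q$, then by~\eqref{omega} the vector given by $\bo$ is bounded and has $t$--coordinate $\asymp1$. Subtracting $O(\Delta)$ copies of it from each of the $l+2$ vectors makes their $t$--coordinates bounded, and keeps their other coordinates $\ll\Delta$. Together with the vector given by $\bo$, they still span $\R^{l+2}$. The claim follows.\\

\paragraph{\emph{Step 3: a nested sequence of sets.}} We may assume that the given cube is a closed dyadic cube $E_{j_0}$ of side $2^{-j_0}$. Discard the stages with $q_n<2^{j_0}$. For $j>j_0$, let $E_j$ be the union of the closed dyadic cubes of side $2^{-j}$ in $E_{j-1}$ all of whose points are good for every pair of level $j$.

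Fix a pair $(\Gamma,H)$ of level $j$. By Step~1, a point which is not good for it lies in a slab
\begin{equation}\label{slab}
|y(\bg)-\bm m\cdot\bb|\le\delta H2^{-j},
\end{equation}
where $|t(\bg)|\le B$ and $Z\le|\bm m|_\infty<2Z$ for some power of two $Z\in[1,\delta H]$. Fix $Z$, and define $H'$ and $j'$ as in Step~2, so that $j_0\le j'<j$.

Let $I$ be one of the cubes forming $E_{j'}$, and let $\bb_0\in I$. Note that $H2^{-j}\le H'2^{-j'}\le Z2^{-j'}$. Hence, if the slab~\eqref{slab} meets $I$, then $(\bg,\bm m)$ satisfies~\eqref{box}. Since $Z\le\delta H$, the cubes of side $2^{-j}$ meeting one slab fill a proportion $\ll\delta H2^{j'-j}/Z$ of $I$. By Step~2, the proportion of $I$ removed for this value of $Z$ is
\begin{equation}\label{proportion}
\ll\;Z^dB2^{-j'}\cdot\frac{\delta H2^{j'-j}}{Z}\;=\;\delta\left(\frac ZH\right)^l\;\le\;\frac{\delta Z}{H}\cdotp
\end{equation}

\paragraph{\emph{Step 4: the induction.}} Set $\epsilon=1/(2d(d+1))$. We prove that
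\begin{equation}\label{induc}
\mathrm{vol}(E_j)\ge2^{-\epsilon}\,\mathrm{vol}(E_{j-1})\qquad\text{for all }j>j_0 .
\end{equation}
Assume this at all levels below $j$. In the notation of Step~3, one has $2^{j-j'}\le(\Delta H/Z)^{d+1}$, and so
$$\mathrm{vol}(E_{j'})\;\le\;\left(\frac{\Delta H}{Z}\right)^{1/(2d)}\mathrm{vol}(E_{j-1})\;\ll\;\left(\frac{H}{\delta Z}\right)^{1/2}\mathrm{vol}(E_{j-1}).$$
Multiply by~\eqref{proportion}, and sum over $Z$ and over the $O(1)$ pairs of level $j$. The volume removed from $E_{j-1}$ is $\ll\delta^{1/2}\,\mathrm{vol}(E_{j-1})$, which gives~\eqref{induc} for $\delta$ small enough.

The compact sets $E_j$ are therefore nonempty and nested. Any $\bb$ in their intersection has the required property.
\end{proof}

\section{The Cube, the Octahedron and the Icosahedron}\label{seccube}

In this section, $S$ is a branched cover of a torus. On the torus, $N$ points of a badly approximable orbit visit a disc of radius $CN^{-1/2}$ a bounded number of times. We show that, unless the slope is very well approximable, a small displacement of the starting point sends every one of these visits to a wrong sheet of the cover.

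The tool is a finite version of the argument behind~(V2). It allows long horizontal saddle connections. Given $A>0$ and lengths $0<L_0<\dots<L_{\nu+1}$, define the rectangles
\begin{equation}\label{rect}
\cR_i=\left\{\bw\in\R^2\,:\,|t(\bw)|\le L_i,\ |y(\bw)|\le A/L_{i+1}\right\},\qquad0\le i\le\nu .
\end{equation}
A \emph{separatrix} is a horizontal ray issued from a marked point, to the left or to the right.

\begin{prop}[A criterion for a global transversal]\label{proptrans}
Let $M$ be a translation surface of area at most $A$, with set of marked points $\Sigma$ and at most $\nu$ separatrices. Assume that no saddle connection has its displacement vector in $\cR_0\cup\dots\cup\cR_\nu$. Let $J$ be the interior of a vertical saddle connection. Then every point of $M\setminus\Sigma$ is joined to $J$ by a horizontal segment avoiding $\Sigma$.
\end{prop}

\begin{proof}
Stop each separatrix when it first meets $J\cup\Sigma$. Choose $i\le\nu$ such that no separatrix has its length in $(L_i,L_{i+1}]$, and call \emph{short} those of length at most $L_i$. By assumption, a short separatrix cannot end in $\Sigma$, so it ends in $J$. The ends of the short leftward separatrices cut $J$ into open intervals.

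Let $I$ be one of them. Move it to the right until the first time $h>0$ at which it meets $J\cup\Sigma$. It sweeps out an embedded open rectangle, so $h|I|\le A$. Observe that
\begin{equation}\label{return}
\text{if }h\le L_{i+1},\text{ then the open right side of the rectangle lies in }J.
\end{equation}
Indeed, a marked point on this side would emit a short leftward separatrix ending in $I$. The side is thus a vertical segment without marked points which meets $J$.

Each horizontal side of the closed rectangle contains a marked point at distance at most $L_i$ from its left corner. This is clear if the corner is an end of $J$. Otherwise, the side follows a short separatrix backwards. If it stopped before reaching the marked point, then by~\eqref{return} its right corner would be a point of $J\cup\Sigma$ interior to this separatrix, which is impossible.

These two marked points are joined across the rectangle by a saddle connection with $|t|\le L_i$ and $|y|=|I|$. Hence $|I|>A/L_{i+1}$ and $h<L_{i+1}$, so that~\eqref{return} applies to every interval $I$. The right sides are disjoint and have total length $|J|$, so they cover $J$ up to finitely many points. Moreover, a horizontal side contains only one marked point. Indeed, it does not meet $J$ between its corners, so two marked points on it would give a short separatrix ending in $\Sigma$.

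Let $U$ be the union of the closed rectangles, and let $U_0$ be the set of points joined to $J$ by a horizontal segment avoiding $\Sigma$. An unmarked point on a horizontal side is joined along this side to an unmarked corner, which lies in $J$. Thus $U\setminus\Sigma\subset U_0$. Conversely, $U_0\subset U$ because the closed rectangles cover both sides of $J$ and extend until they return to $J$. The open set $U_0$ is therefore also closed in the connected set $M\setminus\Sigma$, and the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmnec}]
Let $S$ be the unfolding of $X$, and write $X=S/G$; the group $G$ is trivial if $X$ is already a translation surface. All edge vectors of $S$ lie in the lattice spanned by two adjacent edges of a face. A linear change of coordinates, which alters distances by a bounded factor, turns this lattice into $\Z^2$ and $\bv$ into $(\alpha_1,\alpha_2)$.

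We then have a covering $p:S\to\T^2$ which is a translation in local charts and sends the vertices to $0$. It is branched only over $0$, and it is branched there since $S$ has genus at least two. For $g\in G$, one has $p\circ g=\rho_g\circ p$, where the integer matrices $\rho_g$ are simultaneously conjugate to distinct rotations. In particular,
\begin{equation}\label{rho}
\det(\rho_g-\rho_h)\ne0\qquad\text{for }g\ne h .
\end{equation}
Optimality on $X$ gives $C>0$ such that, for all $N\ge1$, all regular $x$ and all $z\in S$,
\begin{equation}\label{hyp}
\text{some }T^kx\text{ with }1\le k\le N\text{ lies within }r=C/\sqrt N\text{ of the set }Gz .
\end{equation}
Set $\bu=\bv/|\bv|$, and let $\bu^\perp$ be the vertical unit vector. The argument has five steps.\\

\paragraph{\emph{Step 1: the velocity is badly approximable.}} Suppose that $\|\bx\cdot\bv\|\le\eta^3|\bx|^{-2}$ for some nonzero $\bx\in\Z^2$ and some $\eta\in(0,1)$. Take $N=\lceil|\bx|^2\eta^{-2}\rceil$. On the $r$--neighbourhood of $\{Tx,\dots,T^Nx\}$, the function $\bx\cdot p$ takes its values in an arc of $\T$ of length $\ll\eta$. This neighbourhood thus has area $\ll\eta$. By~\eqref{hyp}, its images under $G$ cover $S$, so $\eta\gg1$. Together with Khintchine's Transference Theorem~\cite[Chap.~IV]{Sch}, this gives
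\begin{equation}\label{bad}
\|\bx\cdot\bv\|\gg|\bx|^{-2}\qquad\text{and}\qquad\|k\bv\|\gg|k|^{-1/2}
\end{equation}
for all nonzero $\bx\in\Z^2$ and $k\in\Z$. This is the first claim, and it implies that $\alpha_2/\alpha_1$ is irrational.

By~\eqref{bad}, there is a constant $b$ such that any $\#G$ discs of radius $2r$ in $\T^2$ contain at most $b$ of the points $k\bv$ with $1\le k\le N$. Set
$$A=(\deg p)^{b+1},\qquad\nu=2A(b+3),\qquad\eta_i=4^{-i-1},\qquad\epsilon=\eta_{\nu+1}/10 .$$
For a large integer $Q$, let $L_i=Q^{1-\eta_i}$. Define the rectangles $\cR_i$ by~\eqref{rect}, and let $\cR$ be the image of their union in $\T^2$. Its area tends to $0$ as $Q\to\infty$. Implicit constants will not depend on $Q$.

Assume from now on, for a contradiction, that $\alpha_2/\alpha_1$ is not very well approximable. Then
\begin{equation}\label{dioph}
|y(\bg)|\gg|\bg|^{-1-\epsilon}\qquad\text{for all nonzero }\bg\in\Z^2 .
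\end{equation}
In particular, for nonzero $\bg\in\Z^2$,
\begin{equation}\label{long}
|y(\bg)|\le2A/L_{i+1}\qquad\text{implies}\qquad|\bg|\gg L_{i+1}Q^{-\epsilon}.
\end{equation}
It follows that $\cR_i\cap\Z^2=\{\bm0\}$ when $Q$ is large.\\

\paragraph{\emph{Step 2: choosing the length of the orbit.}} We show that for every large $Q$ there is an integer $N\asymp Q$ such that
\begin{equation}\label{goodN}
1\le|k|\le N\quad\text{and}\quad\|k\bv\|\le4r\qquad\text{imply}\qquad k\bv\notin\cR .
\end{equation}
Let $\mathcal B(N)$ be the set of nonzero $(k,\bg)\in\Z\times\Z^2$ with $|k|\le N$ and $|k\bv-\bg|\le4C/\sqrt N$. We first prove that there is a constant $K$ such that, given any $\nu+1$ rational planes in $\R^3$, some $\mathcal B(N)$ with $Q\le N\le KQ$ avoids them all.

By~\eqref{bad}, the elements of $\mathcal B(N)$ satisfy $|k|\asymp N$ and $|k\bv-\bg|\asymp N^{-1/2}$ for large $N$. There is thus an integer $\kappa\ge2$ such that an element of $\mathcal B(N)$ and an element of $\mathcal B(N')$ are independent whenever $N'\ge\kappa N$. Consider a plane with primitive integer equation $\bx\cdot\bg=ak$. Suppose that it contains $(k,\bg)\in\mathcal B(N)$ and $(k',\bg')\in\mathcal B(N')$, where $\kappa N\le N'\le\kappa^{\nu+1}N$. Their cross product is a nonzero integer multiple of $(-a,\bx)$. With $\bm e=k\bv-\bg$ and $\bm e'=k'\bv-\bg'$, this gives
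$$|\bx|\le|k'\bm e-k\bm e'|\ll N^{1/2}\qquad\text{and}\qquad|\bx\cdot\bv-a|\le|\bm e\wedge\bm e'|\ll N^{-1}.$$
Hence $\bx\ne\bm0$ and, by~\eqref{bad}, $N\asymp|\bx|^2$. For each plane, this confines $N$ to an interval whose endpoints have bounded ratio. If $K$ is large, one can find an integer $N_0$ such that $[N_0,\kappa^{\nu+1}N_0]$ lies in $[Q,KQ]$ and avoids these $\nu+1$ intervals. Each plane then meets at most one of the $\nu+2$ sets $\mathcal B(\kappa^jN_0)$ with $0\le j\le\nu+1$. One of these sets therefore avoids all the planes.

To obtain~\eqref{goodN}, it remains to prove that for each $i\le\nu$ and large $Q$, the set
$$\left\{(k,\bg)\in\Z^3\,:\,|k|\le KQ,\ \ |k\bv-\bg|\le4C/\sqrt Q,\ \ k\bv\in\cR_i+\Z^2\right\}$$
lies in a plane. Suppose that it contains three independent vectors $(k_j,\bg_j)$. Write $k_j\bv=\bg_j'+\bm r_j$ with $\bg_j'\in\Z^2$ and $\bm r_j\in\cR_i$. Since $y(\bv)=0$, one has $|y(\bg_j')|\le A/L_{i+1}$, and also $|\bg_j'|\ll Q$.

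Put $W=Q^{\eta_{i+1}+\epsilon}$. There is a nontrivial integer relation $\sum n_j\bg_j'=\bm0$ with $|n_j|\ll W$. If the $\bg'_j$ span the plane, take their pairwise determinants as coefficients. Otherwise, by~\eqref{long}, they are multiples of one vector by integers of size $\ll W$, and the relation is immediate. The nonzero vector $(k,\bg)=\sum n_j(k_j,\bg_j)$ satisfies $k\bv=\sum n_j\bm r_j$, so that
$$|k|\ll WL_i\qquad\text{and}\qquad|k\bv-\bg|\ll WQ^{-1/2}.$$
The second bound forces $k\ne0$. Then~\eqref{bad} gives $1\ll W^3L_i/Q=Q^{3\epsilon-\eta_{i+1}}$, which fails for large $Q$. This proves~\eqref{goodN}.\\

\paragraph{\emph{Step 3: choosing the starting point and the target.}} Fix $N$ as in Step~2. Two preliminary estimates are needed. Firstly,
\begin{equation}\label{few}
\#\{|k|\le N\,:\,k\bv\in\cR\}=o(N).
\end{equation}
Indeed, by~\eqref{long} there are $\ll Q^{\eta_{i+1}+\epsilon}$ integer vectors $\bg$ with $|\bg|\ll Q$ and $|y(\bg)|\le A/L_{i+1}$. For each, $k\bv\in\bg+\cR_i$ holds for $\ll L_i$ values of $k$.

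Secondly, there is $\sigma_0\in(0,r)$ with $\sigma_0\bu^\perp\notin\cR$. Indeed, by~\eqref{dioph} there are $\ll rL_i^{1+\epsilon}$ integer vectors with $|t(\bg)|\le L_i$ and $|y(\bg)|\le2r$. Each excludes an interval of length $2A/L_{i+1}$, and the total is $o(r)$.

Now choose $x$ and $z$ independently and uniformly in $S$. Let $\cK$ be the set of integers $k\in[1,N]$ for which $p(x)+k\bv$ is within $2r$ of $p(Gz)$, and let $\cK_0=\cK\cup\{0\}$. Thus $\#\cK\le b$. With probability tending to $1$ as $Q\to\infty$, the following holds.
\begin{itemize}
\item[(a)] The discs of radius $4r$ about $p(x)$ and about the points $p(gz)$, $g\in G$, are pairwise disjoint and avoid $0$.
\item[(b)] For $k\in\cK_0$, neither $p(x)+k\bv$ nor $p(x)+\sigma_0\bu^\perp+k\bv$ lies in $\cR$.
\item[(c)] For distinct $k,k'\in\cK_0$, the point $(k-k')\bv$ does not lie in $\cR$.
\end{itemize}
To see this, note that by~\eqref{rho} the difference $p(gz)-p(hz)$ is uniformly distributed in $\T^2$ when $g\ne h$. This gives (a). Given $x$, each $k\in[1,N]$ belongs to $\cK$ with probability $O(1/N)$. Since $\cR$ has area $o(1)$, this gives (b). Together with~\eqref{few}, it also gives (c) when $k$ or $k'$ is zero.

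Let $k,k'\in\cK$ be visits to $p(gz)$ and $p(hz)$, respectively. If $g=h$, then (c) follows from~\eqref{goodN}. If $g\ne h$, a failure of (c) places $p(gz)-p(hz)$ within $4r$ of one of the $o(N)$ points counted in~\eqref{few}. This event has probability $o(1)$.

Fix $x$ and $z$ satisfying (a), (b) and (c), and set
$$F=\{-k\bv\,:\,k\in\cK_0\}\cup\{p(x),\ p(x)+\sigma_0\bu^\perp\}\subset\T^2 .$$
No difference between two of the listed points lies in $\cR$. In particular, they are distinct.\\

\paragraph{\emph{Step 4: a surface which records all the visits.}} Put $x_0=x$. For $k\in\cK$, let $g_k$ be the element of $G$ such that $p(x)+k\bv$ is within $2r$ of $p(g_kz)$. By (a), it is unique, and $p$ maps the disc of radius $4r$ about $g_kz$ isometrically onto its image. Let $x_k$ be the point of this disc above $p(x)+k\bv$.

Consider the set of tuples $(\zeta_k)_{k\in\cK_0}$ of points of $S$ such that
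$$p(\zeta_0)\notin F\qquad\text{and}\qquad p(\zeta_k)=p(\zeta_0)+k\bv\quad\text{for all }k\in\cK .$$
The map $(\zeta_k)\mapsto p(\zeta_0)$ makes it a covering space of $\T^2\setminus F$ of degree at most $A$. By (a), it contains the vertical segment
$$J=\left\{(x_k+\sigma\bu^\perp)_{k\in\cK_0}\,:\,0<\sigma<\sigma_0\right\}.$$
Let $M$ be the translation surface obtained from the connected component of $J$ by filling in the punctures and marking them. It has area at most $A$ and at most $2A\cdot\#F\le\nu$ separatrices, and $J$ is the interior of a saddle connection.

The displacement vector of a saddle connection of $M$ is nonzero, and is congruent modulo $\Z^2$ to a difference of two points of $F$. It cannot lie in any $\cR_i$: this follows from Step~3 if the two points are distinct, and from $\cR_i\cap\Z^2=\{\bm0\}$ if they are equal. Proposition~\ref{proptrans} therefore applies to $M$ and $J$.\\

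\paragraph{\emph{Step 5: moving every visit to a wrong sheet.}} Choose $a\in\T^2$ such that the line $a+\R\bu$ avoids $F$. Let $(\zeta_k)$ be a point of $M$ above $a$, and fix $k\in\cK$. We claim that $M$ contains a point which differs from it in the coordinate $k$ only.

Join $\zeta_k$ to a point close to a ramification point of $p$, by a path avoiding $p^{-1}(F+k\bv)$. Project this path and translate it by $-k\bv$. The result is a path in $\T^2\setminus F$ from $a$ to a point close to $-k\bv$. Follow it, turn once around $-k\bv$ on a small circle, and return along the same path. The lift of this loop to $M$ changes the coordinate $k$, because of the ramification. For $k'\ne k$, the translate of the loop by $k'\bv$ encircles only the point $(k'-k)\bv\ne0$. It is null--homotopic in $\T^2\setminus\{0\}$, so the coordinate $k'$ is unchanged. This proves the claim.

Applying the claim to one coordinate at a time, we find a point of $M$ above $a$ such that
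\begin{equation}\label{wrong}
\zeta_k\ne T^k\zeta_0\qquad\text{for all }k\in\cK .
\end{equation}
The horizontal flow commutes with $T$, so~\eqref{wrong} persists along the horizontal line through this point. By Proposition~\ref{proptrans}, this line meets $J$. There is thus $\sigma\in(0,r)$ such that $x'=x+\sigma\bu^\perp$ is regular and
$$T^kx'\ne x_k+\sigma\bu^\perp\qquad\text{for all }k\in\cK .$$

By~\eqref{hyp}, some $T^kx'$ with $1\le k\le N$ lies within $r$ of a point $gz$. Then $k\in\cK$ and $g=g_k$. The points $T^kx'$ and $x_k+\sigma\bu^\perp$ both lie in the disc of radius $4r$ about $g_kz$ and have the same image under $p$. They are therefore equal. This contradiction completes the proof.
\end{proof}

\section{Remaining Open Problems}\label{secopen}

Some parts of the questions in~\cite[\S6]{AT} are not settled by the above results.\\

\paragraph{\textbf{A Characterisation of the Optimal Velocities}} The slopes constructed for the cube have rational approximations of order $q^{-3}$, which is the most that bad approximability of the velocity allows. Theorem~\ref{thmnec} only forces an order $q^{-2-\epsilon}$. Which exponents between $2$ and $3$ occur? The proof of Theorem~\ref{thmnec} also relies on a covering of the torus, and it says nothing about the dodecahedron.\\

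\paragraph{\textbf{Discrepancy}} Proposition~\ref{propequi} gives no rate of equidistribution. It would be interesting to know how small the discrepancy of an optimal orbit can be on a surface of higher genus.\\

\paragraph{\textbf{Other Surfaces and Polytopes}} Section~\ref{seclift} needs directions in which cylinders fill the whole surface, since every target has to lie in one. Does a typical translation surface admit an optimal velocity? Theorem~\ref{thmveech} covers products with tori, but not the boundaries of the regular polytopes of dimension four or more. The boundary of the four--dimensional cube is the natural first case to consider.

\end{document}
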